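# Sharp representation growth of simple groups in every rank and characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guralnick, Larsen and Manack proved that a compact simple Lie group has at most $n$ irreducible representations of degree at most $n$. We prove the same sharp bound for the restricted representations of a simple algebraic group in any characteristic, where the best known general bound was $n^{3.8}$. We also determine the logarithm of this number up to absolute constant factors, uniformly in the group, the characteristic and $n$. For a fixed root system, we show that the growth exponent is $2/h$, uniformly in the characteristic. In large rank $r$, we show that the optimal power bound is $n^{\log 3/\log(r+1)}$.

## 1. Introduction

Let $G$ be a simply connected simple algebraic group over an algebraically closed field $K$ of characteristic $p\ge 0$. Let $r$ be its rank, $h$ its Coxeter number, and $u=rh/2$ its number of positive roots. Note that $r+1\le h\le 4r$.

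Write $L(\lambda)$ for the simple module with highest weight $\lambda=\sum a_i\varpi_i$. The weight $\lambda$ is *restricted* if $0\le a_i<p$ for all $i$. In characteristic $0$ we read $p$ as $\infty$ in upper bounds such as this one. Put
$$R_n(G)=\#\{\lambda \text{ restricted}:\ \dim L(\lambda)\le n\}.$$
For $K=\mathbb C$, this counts the irreducible representations of degree at most $n$ of the compact form of $G$. All upper bounds below therefore hold for every compact simple Lie group. For $p>0$ and $n\ge p^u$ we have $R_n(G)=p^r$, so the range of interest is $n\le p^u$.

### Previous results

* **Characteristic $0$, all groups.** Guralnick, Larsen and Manack [GLM] proved that $R_n(G)\le n$, partly by machine computation. They also proved that $R_n(G)\le n^\epsilon$ when $r$ is large in terms of $\epsilon$.
* **Characteristic $0$, fixed group.** Larsen and Lubotzky [LL] showed that the growth exponent is $2/h$; see also [HS]. Matuzas [M] recently gave the constant in the asymptotic formula $R_n(G)\sim c_Gn^{2/h}$.
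* **Positive characteristic.** For $p>2$, Guralnick, Larsen and Tiep [GLT, Theorem 1.1] proved that $R_n(G)\le n^{3.8}$ in type $A$ and $R_n(G)\le n^{2.5}$ in the other types. They proved $R_n(G)\le n$ for $p=2$. They also obtained $\log R_n(\mathrm{SL}_{r+1})=O(\sqrt{\log n})$ for $n<\binom{r+1}{\lfloor (r+1)/2\rfloor}$. I know of no later improvement; the recent paper [FZ] still relies on [GLT].

### New results

Throughout, $c$, $C$, $r_0$ and the constants implied by $\ll$ and $\gg$ are positive and absolute. They do not depend on $G$, $p$ or $n$.

**Theorem 1.** *In every characteristic, $R_n(G)\le n$. Equality holds if and only if $n=1$, or $G=\mathrm{SL}_2$ and $n\le p$, or $G=\mathrm{SL}_3$ and $n=3$.*

**Theorem 2.** *For $n\ge2$ put*
$$\Theta=\Theta(r,n)=\sqrt{\frac{\log n}{\log\left(1+r^2/\log n\right)}}.$$
*Then $\log R_n(G)\le C\,\Theta$. If $R_n(G)>1$ and $n\le p^u$, then also $\log R_n(G)\ge c\,\Theta$.*

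**Theorem 3.** *If $r\ge r_0$, then for all $n\geq1$,*
$$R_n(G)\le n^{\log 3/\log (r+1)}.$$
*Equality holds if and only if $n=1$, or $G=\mathrm{SL}_{r+1}$ and $n=r+1$.*

**Theorem 4.** *We have $R_n(G)\le (Ch)^{3r}n^{2/h}$ for all $n$, and $R_n(G)\ge 2^{-r}n^{2/h}$ for $n\le p^u$. Moreover, for all $n\ge3$,*
$$R_n(G)\le n^{2/h}\exp\left(C\sqrt{\log n\,\log\log n}\right).\tag{1}$$

Theorem 1 is new in every odd characteristic. Theorems 2 and 3 and the bound (1) are, to my knowledge, new even for compact Lie groups. The main novelty in the first bound of Theorem 4 is that it holds in positive characteristic with a constant independent of $p$.

The absolute constants are effective, but I have not computed them. The exponential factor in (1) cannot be reduced to $\exp(o(\sqrt{\log n}))$. I do not know whether the $\log\log n$ is needed.

The proofs rest on three lower bounds for $\dim L(\lambda)$: Propositions 6, 8 and 10. They use no machine computation.

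### Notation and standard facts

Let $\Phi$ be the root system, $W$ the Weyl group, $P$ and $Q$ the weight and root lattices, and $\rho=\sum\varpi_i$. Simple roots are numbered as in [B]. Call $p$ *special* if $p=2$ and $\Phi$ has two root lengths, or if $p=3$ and $\Phi=G_2$.

**Premet's theorem** [P]. *If $p$ is not special and $\lambda$ is restricted, then every dominant weight $\mu\le\lambda$ is a weight of $L(\lambda)$.* In characteristic $0$ this is classical.

**The linkage principle** [J, II.6.13]. *If $p>0$ and $L(\mu)$ is a composition factor of the Weyl module $V(\lambda)$, then $\mu+\rho\in W(\lambda+\rho)+pQ$.*

We also use restriction to a Levi subgroup. If $G$ is classical, the roots $\alpha_1,\dots,\alpha_{r-1}$ define a subgroup $\mathrm{SL}_r$. A highest weight vector of $L(\lambda)$ generates a highest weight module for this subgroup, so
$$\dim L(\lambda)\ge \dim L_{\mathrm{SL}_r}(a_1,\dots,a_{r-1}).\tag{2}$$

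## 2. Proof of Theorem 1

We begin with an elementary sumset inequality, which is well known when the summands are equal.

**Lemma 5.** *Let $A_1,\dots,A_m\subset\mathbb R^r$ be finite sets, none contained in an affine hyperplane. Then*
$$|A_1+\dots+A_m|\ge\binom{m+r}{r}.$$
*If the corresponding inequality is strict for $A_1,\dots,A_k$ for some $k\le m$, then it is strict for $A_1,\dots,A_m$.*

*Proof.* Let $\mathcal O=\mathbb R[[x_1,\dots,x_r]]$, with maximal ideal $\mathfrak m$. Let $U(A)\subset\mathcal O$ be the span of the series $\exp(a\cdot x)$ for $a\in A$. Then $\dim U(A)=|A|$ and $U(A)U(B)\subset U(A+B)$.

The vectors $(1,a)$ with $a\in A_i$ span $\mathbb R^{r+1}$. So $U(A_i)$ contains series whose lowest homogeneous terms are $1,x_1,\dots,x_r$, respectively. Taking products, every monomial of degree at most $m$ is the lowest homogeneous term of an element of $U(A_1+\dots+A_m)$. Hence the map
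$$U(A_1+\dots+A_m)\to\mathcal O/\mathfrak m^{m+1}$$
is onto. This proves the inequality, and shows that it is strict exactly when the map has a nonzero kernel.

Given a nonzero kernel element for $A_1,\dots,A_k$, multiply it by a nonzero element of $U(A_i)\cap\mathfrak m$ for each $i>k$. The product is a nonzero kernel element for $A_1,\dots,A_m$. ∎

Call $\sum a_i$ the *level* of $\lambda$. In characteristic $0$, the least dimension at each level was determined by Goldstein, Guralnick and Stong [GGS]. We need a bound valid for all $p$. The use of Premet's theorem for this purpose follows [GLT].

**Proposition 6.** *If $\lambda$ is restricted of level $m$, then $\dim L(\lambda)\ge\binom{m+r}{r}$. The inequality is strict if $p$ is special and $m\ge1$.*

*Proof.* We may assume that $m\geq1$.

*Suppose $p$ is not special.* Write $\lambda=\varpi_{i_1}+\dots+\varpi_{i_m}$. The set $W\varpi_{i_1}+\dots+W\varpi_{i_m}$ is $W$-stable, and all its elements are $\le\lambda$. By Premet's theorem,
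$$\dim L(\lambda)\ge|W\varpi_{i_1}+\dots+W\varpi_{i_m}|.\tag{3}$$
Each orbit $W\varpi_i$ spans $P\otimes\mathbb R$ and has sum $0$, so it lies in no affine hyperplane. Now apply Lemma 5.

*Suppose $p=2$ is special.* The stabilizer of $\lambda$ in $W$ is a proper parabolic subgroup of rank $r-m$. Its components have type $A$, $B$ or $C$, so its order is at most $2^{r-m}(r-m)!$. Since $|W|\ge2^rr!$,
$$|W\lambda|\ge\prod_{j=1}^m2(r+1-j)>\prod_{j=1}^m\frac{r+j}{j}=\binom{m+r}{r}.$$
Here we used $2j(r+1-j)\ge2r\ge r+j$, where the last inequality is strict for $j=1$.

*Suppose $p=3$ and $\Phi=G_2$.* For $m=1,2,3,4$ we must exceed $3,6,10,15$, respectively.

* The weights $\varpi_i$ have orbits of size $6$.
* The module $L(2\varpi_i)$ has the six weights in $W(2\varpi_i)$, and also the shorter weight $2\varpi_i-\alpha_i$.
* The other restricted weights of level $2$ or $3$ have orbits of size $12$.
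* At level $4$ there is only the Steinberg module, of dimension $3^6$. ∎

*Proof of Theorem 1.* Let $m$ be the largest level of a restricted weight with $\dim L(\lambda)\le n$. There are exactly $\binom{m+r}{r}$ dominant weights of level at most $m$. By Proposition 6,
$$R_n(G)\le\binom{m+r}{r}\le n.$$

For $\mathrm{SL}_2$ we have $R_n=\min(n,p)$. Now suppose that $r\ge2$ and $R_n(G)=n>1$. Then $m\ge1$, and every dominant weight of level $m$ is restricted and gives equality in Proposition 6. In particular $p$ is not special.

Apply (3) and the strictness assertion of Lemma 5 to $m\varpi_i$. We get $|W\varpi_i|=r+1$ for all $i$. Since $W$ acts faithfully on $W\varpi_1$, we have $|W|\le(r+1)!$, which forces type $A_r$. Then $|W\varpi_2|=\binom{r+1}2$ forces $r=2$.

In type $A_2$ we have $|W\varpi_1+W\varpi_2|=7>6$. So if $m\ge2$, the weight $\varpi_1+(m-1)\varpi_2$ gives strict inequality. Hence $m=1$ and $n=3$. Conversely, $R_3(\mathrm{SL}_3)=3$ in every characteristic. ∎

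## 3. A product bound for $\mathrm{SL}_N$

Let $F(\mathbf x,\mathbf y)$ be a polynomial over $K$ in two sets of variables. Its *rank* is the rank of its coefficient matrix, whose rows are indexed by monomials in $\mathbf x$ and whose columns are indexed by monomials in $\mathbf y$. A sum of $d$ products $F_i(\mathbf x)F_i'(\mathbf y)$ has rank at most $d$. Rank is multiplicative on products of polynomials in disjoint sets of variables.

Assign a real degree to each variable, and let $\operatorname{in}F$ be the sum of the terms of $F$ of least degree. Then $\operatorname{in}(FF')=\operatorname{in}F\cdot\operatorname{in}F'$.

**Lemma 7.** $\operatorname{rank}(\operatorname{in}F)\le\operatorname{rank}F$.

*Proof.* Let $w_0$ be the least degree. The coefficient matrix of $\operatorname{in}F$ is block diagonal, and each block pairs the rows of some degree $w$ with the columns of degree $w_0-w$. Choose a nonsingular square submatrix of maximal size in each block. On the chosen rows and columns, the matrix of $F$ is block triangular with these diagonal blocks. It is therefore nonsingular. ∎

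Write $[q]=\{1,\dots,q\}$. A *chain* is a subset of $[q]^2$ that can be listed so that both coordinates strictly increase. The choice of degrees in the next proof is inspired by Strassen's degeneration of the matrix multiplication tensor [S].

**Proposition 8.** *Let $N=2q+D$ with $q\geq1$ and $D\geq0$. Let $\Gamma_1,\dots,\Gamma_D\subset[q]^2$ be chains, and put $d_{ij}=\#\{l:(i,j)\in\Gamma_l\}$. For every restricted weight $\lambda=\sum a_m\varpi_m$ of $\mathrm{SL}_N$,*
$$\dim L(\lambda)\ge\prod_{i,j=1}^q\binom{a_{i+j-1}+d_{ij}+1}{a_{i+j-1}}.$$

*Proof.* **Step 1: a polynomial of rank at most $\dim L(\lambda)$.** Extend $L(\lambda)$ to a polynomial representation of $\mathrm{GL}_N$ whose highest weight has last coordinate $0$. The diagonal matrix coefficient at the highest weight vector is
$$f(g)=\prod_{m=1}^{N-1}\Delta_m(g)^{a_m},$$
where $\Delta_m$ is the upper left $m\times m$ minor. Indeed, both functions take the value $\lambda(t)$ at a point $u^-tu^+$ of the big cell. By matrix multiplication in $L(\lambda)$, the polynomial $f(gg')$ is a sum of $\dim L(\lambda)$ products of a polynomial in $g$ and a polynomial in $g'$.

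Take matrices with block sizes $q,q,D$:
$$g=\begin{pmatrix}I&X&Z\\0&I&0\\0&0&I\end{pmatrix},\qquad g'=\begin{pmatrix}X'&I&0\\I&0&0\\Z'&0&I\end{pmatrix},\qquad gg'=\begin{pmatrix}Y&I&Z\\I&0&0\\Z'&0&I\end{pmatrix}.$$
Here $X,Z,X',Z'$ have indeterminate entries, and $Y=X+X'+ZZ'$.

For $m<2q$, let $Y_m$ be the principal submatrix of $Y$ on the indices $i$ with $\max(1,m+1-q)\le i\le\min(m,q)$. Expanding along the second block row and column gives $\Delta_m(gg')=\pm\det Y_m$ for $m<2q$, and $\Delta_m(gg')=\pm1$ for $m\ge2q$. Hence
$$F=\prod_{m=1}^{2q-1}(\det Y_m)^{a_m}$$
has rank at most $\dim L(\lambda)$ with respect to $\mathbf x=(X,Z)$ and $\mathbf y=(X',Z')$.

**Step 2: its initial form.** For each $l$, choose an increasing homeomorphism $\gamma_l$ of $[0,\infty)$ whose graph contains $\Gamma_l$. Let $\epsilon_{il}=0$ if $(i,\gamma_l(i))\in\Gamma_l$, and $\epsilon_{il}=1$ otherwise. Put
$$\deg X_{ij}=\deg X'_{ij}=ij,\qquad \deg Z_{il}=\epsilon_{il}+\int_0^i\gamma_l,\qquad \deg Z'_{lj}=\int_0^j\gamma_l^{-1},$$
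where $\gamma_l^{-1}$ is the inverse function.

By Young's inequality, $\deg(Z_{il}Z'_{lj})\ge ij$, with equality exactly when $(i,j)\in\Gamma_l$. So
$$y_{ij}:=\operatorname{in}Y_{ij}=X_{ij}+X'_{ij}+\sum_{l:\,(i,j)\in\Gamma_l}Z_{il}Z'_{lj},$$
and this has degree $ij$. A chain meets each row and each column at most once. Thus different $y_{ij}$ involve disjoint sets of variables.

Among the permutations $\sigma$ of an interval, $\sum i\sigma(i)$ is minimized only by the order-reversing one. The antidiagonal of $Y_m$ consists of all $(i,j)\in[q]^2$ with $i+j=m+1$. Therefore
$$\operatorname{in}F=\pm\prod_{i,j=1}^q y_{ij}^{\,a_{i+j-1}}.$$

**Step 3: the rank of the initial form.** For $a<p$, the multinomial expansion of $y_{ij}^a$ has $\binom{a+d_{ij}+1}{a}$ terms, all with nonzero coefficients. Each term is determined by its $\mathbf x$-part, and also by its $\mathbf y$-part. So the rank of $y_{ij}^a$ equals the number of terms. The proposition now follows from the multiplicativity of rank and Lemma 7. ∎

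Given $N$, put $\tau=N/10$ and define
$$\psi(b)=b\log(1+\tau/b)+\tau\log(1+b/\tau),\qquad\psi(0)=0.$$
Then $\psi'(b)=\log(1+\tau/b)$, so both $\psi(b)$ and $b\psi'(b)$ are increasing.

For positive integers $a$ and $t$, the coefficient $\binom{a+t}a$ is at least $(1+t/a)^a$ and at least $(1+a/t)^t$. Both expressions increase with $t$. Hence, for all integers $a\geq0$ and $m\geq1$,
$$2m\log\binom{a+t}{a}\ge\psi(ma)\qquad\text{whenever } t\ge\tau/m.\tag{4}$$

**Corollary 9.** *Let $N\ge30$, and let $\lambda$ be a restricted weight of $\mathrm{SL}_N$. Then each of the sums*
$$\sum_{m\le N/2}\psi(ma_m)\qquad\text{and}\qquad\sum_{m\le N/2}\psi(ma_{N-m})$$
*is at most $8\log\dim L(\lambda)$.*

*Proof.* By duality it suffices to treat the first sum. Take $q=\lfloor2N/5\rfloor$, so that $D\ge N/5$. For $1\le l\le D$, put $\theta_l=1+2(l-1)/D$ and
$$\Gamma_l=\{(i,\lfloor\theta_li\rfloor):i\ge1\}\cap[q]^2.$$
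This is a chain because $\theta_l\ge1$.

Fix $m\le N/2$, and consider the pairs $(i,j)$ with $i+j=m+1$ and $i\le j<3i$. Their number is $\lfloor\frac{m+1}2\rfloor-\lfloor\frac{m+1}4\rfloor\ge m/4$. They lie in $[q]^2$, since $j<3(m+1)/4\le2N/5$.

Such a pair belongs to $\Gamma_l$ exactly when $\theta_l\in[j/i,(j+1)/i)$. This interval is contained in $[1,3)$ and has length $1/i$. So $d_{ij}\ge\lfloor D/(2i)\rfloor$, and
$$d_{ij}+1\ge \frac D{2m}\ge\frac\tau m.$$
By (4), these pairs together contribute at least $\psi(ma_m)/8$ to the logarithm of the product in Proposition 8. Summing over $m$ completes the proof. ∎

## 4. Proofs of Theorems 2 and 3

Put $\ell=\log n$, $z=r^2/\ell$ and $\eta=\log(1+z)$. Since $\eta\le z$,
$$\Theta=\sqrt{\ell/\eta}=\frac r{\sqrt{z\eta}}\ge\frac\ell r.$$

### The upper bound in Theorem 2

If $r<30$, Theorem 1 gives $\log R_n(G)\le\ell\le30\,\Theta$.

Now let $r\ge30$, so that $G$ is classical, and define $\tau$ and $\psi$ using $N=r$. Let $S$ be the number of sequences $(a_m)_{1\le m\le r/2}$ of nonnegative integers with $\sum\psi(ma_m)\le8\ell$.

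Suppose $\lambda$ is restricted and $\dim L(\lambda)\le n$. By (2) and Corollary 9, there are at most $S^2$ possibilities for $(a_1,\dots,a_{r-1})$. By (4) and Proposition 6,
$$\psi(a_r)\le2\log\binom{a_r+r}{r}\le2\ell,$$
so there are at most $S$ possibilities for $a_r$. Thus $R_n(G)\le S^3$.

Let $b_0>0$ and put $\beta=b_0\log(1+\tau/b_0)$. Since $b\psi'(b)$ increases and $\psi\ge0$, we have $\psi(b)\ge\beta\log(b/b_0)$ for all $b>0$. Equivalently, $e^{-2\psi(b)/\beta}\le(b_0/b)^2$. Therefore
$$S\le e^{16\ell/\beta}\prod_{m\le r/2}\sum_{a\ge0}e^{-2\psi(ma)/\beta}\le e^{16\ell/\beta}\prod_{m\ge1}\Bigl(1+\frac{2b_0^2}{m^2}\Bigr)\le\exp\Bigl(\frac{16\ell}{\beta}+\pi\sqrt2\,b_0\Bigr).$$
The last step uses Euler's product for $\sinh$.

* If $z\le1$, take $b_0=r$. Then $\log S\ll\ell/r+r\ll\ell/r\le\Theta$.
* If $z>1$, take $b_0=\Theta$. Then $\beta=\Theta\log(1+\sqrt{z\eta}/10)\gg\Theta\eta$, so $\log S\ll\ell/(\Theta\eta)+\Theta=2\Theta$. ∎

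### The lower bound in Theorem 2

If all $a_i\le t-1$, Weyl's dimension formula gives $\dim L(\lambda)\le\dim V(\lambda)\le t^u$. Hence
$$R_n(G)\ge\lfloor n^{1/u}\rfloor^r\qquad\text{for } n\le p^u.\tag{5}$$

Suppose first that $n\ge2^u$. Then $\lfloor n^{1/u}\rfloor\ge n^{1/(2u)}$, so $\log R_n(G)\ge\ell/h\ge\ell/(4r)$. Also $z\le3$, so $\eta\gg z$ and $\Theta\ll\ell/r$. This gives the bound.

Suppose now that $n<2^u$. Then $z\ge1/2$, and so $\Theta\le3r$. If $\Theta\le30$, the hypothesis $R_n(G)\ge2$ suffices. Otherwise $r>10$ and $G$ is classical.

Put $k=\lfloor\Theta/10\rfloor\le 3r/10$. For $m\le k$,
$$\dim V(\varpi_m)\le\binom{2r+1}{m}\le(9r/k)^k.$$
The $2^k$ weights $\sum_{m\in I}\varpi_m$ with $I\subset[k]$ are restricted in every characteristic. Each corresponding simple module is a composition factor of $\bigotimes_{m\in I}V(\varpi_m)$. The function $x^2\log(9r/x)$ increases on $(0,r]$, so the logarithm of the dimension of each of these modules is at most
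$$k^2\log\frac{9r}k\le\frac{\ell}{100\eta}\log\bigl(90\sqrt{z\eta}\bigr)\le\frac{\ell\,(\log90+\eta)}{100\eta}\le\ell.$$
Thus $\log R_n(G)\ge k\log2\gg\Theta$. ∎

### Proof of Theorem 3

Write $n=(r+1)^\kappa$, so that the claimed bound is $3^\kappa$. Fix an integer $k_0\ge C^2$, where $C$ is the constant of Theorem 2. We take $r$ large in terms of $k_0$.

**Case 1: $\kappa\ge k_0$.** The function $\ell\mapsto\ell\log(1+r^2/\ell)$ is increasing. So for large $r$ we have $\ell\eta\ge k_0\log^2(r+1)$. By Theorem 2,
$$\log R_n(G)\le \frac{C\ell}{\sqrt{\ell\eta}}\le\kappa<\kappa\log3.$$

**Case 2: $\kappa<k_0$.** Take $N=r+1$ in type $A$, and $N=r$ in types $B$, $C$, $D$. Let $\lambda$ be restricted with $\dim L(\lambda)\le n$.

For large $r$ we have $\psi(9k_0)>8k_0\log(r+1)$. So (2) and Corollary 9 give $ma_m<9k_0$ and $ma_{N-m}<9k_0$ for all $m\le N/2$. Let $\mu$ be the partition with $a_m$ parts equal to $m$ for each $m<9k_0$. Define $\nu$ in the same way from the $a_{N-m}$. Both partitions have size at most $81k_0^2$.

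In types $B$, $C$, $D$, suppose that $a_m\ne0$ for some $m>r/2$. Then the first $\lfloor r/2\rfloor$ standard coordinates of $\lambda$ are nonzero. Changing an even number of their signs gives $|W\lambda|\ge2^{\lfloor r/2\rfloor-1}>n$, a contradiction. So in these types $\nu$ is empty and $a_r=0$. In every type, the pair $(\mu,\nu)$ therefore determines $\lambda$.

For $\mathrm{SL}_N$, put $\varpi_0=\varpi_N=0$. The relation $\varpi_{i+j}\le\varpi_i+\varpi_j$ and its dual give
$$\varpi_{|\mu|}+\varpi_{N-|\nu|}\le\sum_{m<N}a_m\varpi_m.$$
By Premet's theorem for $\mathrm{SL}_N$, the whole orbit of the left side consists of weights. Hence
$$n\ge\binom N{|\mu|}\binom{N-|\mu|}{|\nu|}\gg(r+1)^{|\mu|+|\nu|}.$$
Let $k$ be the largest value of $|\mu|+|\nu|$ that occurs. Then $\kappa\ge k-O(1/\log r)$. Also $R_n(G)\le p_k$, where $p_k$ is the number of pairs of partitions of total size at most $k$.

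We have $p_0=1$, $p_1=3$ and $p_2=8$. Moreover $p_{k+1}\le3p_k$. Indeed, a pair of total size $k+1$ with $\mu\neq\varnothing$ is determined by the pair left after deleting a largest part of $\mu$, and the same holds for $\nu$.

* If $k\ge2$, then $R_n(G)\le\frac89\,3^k<3^\kappa$ for large $r$.
* If $k=1$, then $\kappa\ge1$ by Proposition 6, so $R_n(G)\le3\le3^\kappa$. Equality requires $n=r+1$ and type $A$, and it does hold in that case.
* If $k=0$, then $R_n(G)=1$, and equality holds exactly when $n=1$. ∎

**Remark.** Put $\zeta_G(s)=\sum_{\lambda\text{ restricted}}(\dim L(\lambda))^{-s}$ and $\theta=\log3/\log(r+1)$. Nontrivial restricted modules have dimension at least $r+1$. So for $r\ge r_0$ and $s>\theta$, partial summation gives
$$0<\zeta_G(s)-1\le\frac{3s}{s-\theta}\,(r+1)^{-s}.$$
Thus the theorem of [GLM] that $\zeta_G(s)\to1$ as $r\to\infty$, for each $s>0$, holds uniformly in the characteristic.

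## 5. A Weyl-type lower bound in characteristic $p$

For a prime $p$ and $\mu\in P$, put
$$F_p(\mu)=\prod_{\alpha>0}\max\bigl(1,\|\langle\mu,\alpha^\vee\rangle\|_p\bigr),$$
where $\|a\|_p$ is the distance from $a$ to $p\mathbb Z$. The function $F_p$ is invariant under $W$ and under translation by $pP$.

**Proposition 10.** *There is an absolute constant $C_0\geq1$ such that, for every $p>0$ and every dominant $\lambda$,*
$$\dim L(\lambda)\ge(C_0h)^{-u}F_p(\lambda+\rho).$$

By linkage, the character of $L(\lambda)$ times the Weyl denominator is supported on a single orbit of the affine Weyl group. We shall isolate one coefficient using a slowly varying test function.

*Proof.* If $p<h$, the right side is at most $1$. So assume $p\ge h$.

Let $W_a=W\ltimes Q$ act on $E=P\otimes\mathbb R$. Put $x=(\lambda+\rho)/p$ and $\mathbf e(t)=e^{2\pi it}$. The set
$$\Omega=\{\xi\in E^*:|\langle\alpha,\xi\rangle|\le h\text{ for all }\alpha\in\Phi\}$$
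is compact, convex and $W$-stable. Say that a function $\phi$ on $E$ has *mass at most $M$* if
$$\phi(y)=\int_\Omega\mathbf e(\langle y-x,\xi\rangle)\,d\nu(\xi)$$
for a complex measure $\nu$ of total variation at most $M$.

**Step 1: reduction to a test function.** By the linkage principle and Weyl's character formula,
$$\operatorname{ch}L(\lambda)\prod_{\alpha>0}(e^{\alpha/2}-e^{-\alpha/2})=\sum_{y\in W_ax}c_y\,e^{py},$$
where the sum is finite and $c_x=1$. For $\xi\in\Omega$, substitute $e^\mu\mapsto\mathbf e(\langle\mu,\xi\rangle/p)$. This gives
$$\Bigl|\sum_yc_y\,\mathbf e(\langle y,\xi\rangle)\Bigr|\le(2\pi h/p)^u\dim L(\lambda).$$
Suppose $\phi$ has mass at most $M$ and vanishes on $W_ax\setminus\{x\}$. Integrating against $\mathbf e(-\langle x,\xi\rangle)\,d\nu(\xi)$, we obtain
$$|\phi(x)|\le M\,(2\pi h/p)^u\dim L(\lambda).\tag{6}$$

**Step 2: a Bezoutian determinant.** Let $\varpi_i^\vee$ be the fundamental coweights. The functions
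$$f_i(y)=\sum_{\xi\in W\varpi_i^\vee}\mathbf e(\langle y,\xi\rangle)$$
are $W_a$-invariant. Up to the factor $2\pi\sqrt{-1}$, their Jacobian matrix in the basis of simple roots is
$$A_{ij}(y)=\sum_{\xi\in W\varpi_i^\vee}\langle\alpha_j,\xi\rangle\,\mathbf e(\langle y,\xi\rangle).$$

We recall the classical evaluation of $J=\det A$. It is $W$-anti-invariant. All its frequencies are coweights $\le\rho^\vee=\sum\varpi_i^\vee$, and $\rho^\vee$ occurs with coefficient $1$. The only strictly dominant coweight $\le\rho^\vee$ is $\rho^\vee$ itself. So $J$ is the Weyl denominator of $\Phi^\vee$, and
$$|J(y)|=\prod_{\alpha>0}2\,|\sin\pi\langle y,\alpha^\vee\rangle|.$$

For $v,y\in E$, define
$$B_v(y)=\det\int_0^1A\bigl(v+t(y-v)\bigr)\,dt.$$
Then $B_v(v)=J(v)$. If $y\in W_av$, then $f_i(y)=f_i(v)$ for all $i$, so the integrated matrix annihilates the coordinate vector of $y-v$. Hence
$$B_v(y)=0\qquad\text{for }y\in W_av\setminus\{v\}.\tag{7}$$

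Next we bound the mass of $B_x$. On expanding the determinant, the frequencies that appear are $\sum t_i\xi_i$ with $t_i\in[0,1]$ and $\xi_i\in W\varpi_i^\vee$. Let $\sum n_i\alpha_i$ be the highest root. Then $|\langle\alpha,\xi_i\rangle|\le n_i\le6$ for every root $\alpha$, and $\sum n_i=h-1$. So these frequencies lie in $\Omega$, and $B_x$ has mass at most
$$r!\,6^r\prod_i|W\varpi_i^\vee|\le C_1^{\,u}$$
for an absolute constant $C_1\geq1$. Here we use $|W\varpi_i^\vee|\le3^r$ in the classical types, together with $u\ge r^2/2$.

**Step 3: allowing $x$ to lie on walls.** Let $\Psi=\{\alpha\in\Phi:\langle x,\alpha^\vee\rangle\in\mathbb Z\}$, and let $k=|\Psi^+|$. The stabilizer $W_x$ of $x$ in $W_a$ is generated by the reflections
$$s_\alpha^x(y)=y-\langle y-x,\alpha^\vee\rangle\alpha,\qquad\alpha\in\Psi$$
[B, V §3.3]. It is thus the Weyl group of $\Psi$, acting with origin $x$. For $\alpha\in\Psi^+$, define the divided difference
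$$(\delta_\alpha\phi)(y)=\frac{\phi(y)-\phi(s_\alpha^xy)}{\langle y-x,\alpha^\vee\rangle}=\int_0^1(\partial_\alpha\phi)\bigl((1-t)y+t\,s_\alpha^xy\bigr)\,dt.$$
It sends $\mathbf e(\langle y-x,\xi\rangle)$ to
$$2\pi i\langle\alpha,\xi\rangle\int_0^1\mathbf e\bigl(\langle y-x,(1-t)\xi+t\,s_\alpha\xi\rangle\bigr)\,dt.$$
Since $\Omega$ is convex and $W$-stable, $\delta_\alpha$ multiplies mass by at most $2\pi h$.

Let $\delta$ be the composite of the $k$ divided differences along a reduced word for the longest element of $W_x$. The standard formula for this composite [D] is
$$\delta\phi=\frac1\Pi\sum_{w\in W_x}\operatorname{sgn}(w)\,\phi\circ w,\qquad\text{where }\ \Pi(y)=\prod_{\alpha\in\Psi^+}\langle y-x,\alpha^\vee\rangle.$$
This is an identity of operators with rational function coefficients. It therefore holds for smooth $\phi$ wherever $\Pi\neq0$.

Let $v$ lie on no reflecting hyperplane of $W_a$, so that its stabilizer is trivial. By (7),
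$$(\delta B_v)(v)=\frac{J(v)}{\Pi(v)},\qquad(\delta B_v)(gv)=0\quad\text{for }g\in W_a\setminus W_x.$$
The integral formula for $\delta_\alpha$ shows that $(\delta B_v)(y)$ is continuous in $(v,y)$. Letting $v\to x$, we see that $\phi=\delta B_x$ vanishes on $W_ax\setminus\{x\}$, and that
$$|\phi(x)|=(2\pi)^k\prod_{\alpha\in\Phi^+\setminus\Psi}2\,|\sin\pi\langle x,\alpha^\vee\rangle|\ge(2\pi)^k\,p^{k-u}F_p(\lambda+\rho).$$
Here we used $|\sin(\pi a/p)|\ge2\|a\|_p/p$.

The mass of $\phi$ is at most $(2\pi h)^kC_1^u$. So (6) gives
$$\dim L(\lambda)\ge(p/h)^k\,(2\pi C_1h)^{-u}F_p(\lambda+\rho).$$
Since $p\ge h$, we may take $C_0=2\pi C_1$. ∎

## 6. Proof of Theorem 4

As in characteristic $0$ [LL, HS], the count rests on the fact that proper parabolic subsystems have smaller Coxeter numbers.

**Lemma 11.** *For every prime $p$ and every $T\ge1$, at most $2^rh^{2r}T^{2/h}$ classes $\mu\in P/pP$ satisfy $F_p(\mu)\le T$.*

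*Proof.* We first show that a subspace of dimension $j<r$ contains at most $j(h-1)/2$ positive coroots. The coroots in it form a subsystem with a base that extends to a base of $\Phi^\vee$ [B, VI §1.7, Prop. 24]. The Coxeter number is one more than the height of the highest root, so each component has Coxeter number $h'\le h-1$. A component of rank $j'$ has $j'h'/2$ positive roots, and the claim follows.

Let $\alpha_0^\vee=\sum_{i\ge1}m_i\alpha_i^\vee$ be the highest coroot. Every class in $P/pP$ is $W$-conjugate to the class of a weight $\mu$ in the closed fundamental alcove. For such $\mu$, the integers
$$c_0=p-\langle\mu,\alpha_0^\vee\rangle,\qquad c_i=\langle\mu,\alpha_i^\vee\rangle\quad(1\le i\le r)$$
are nonnegative, and any $r$ of them determine $\mu$. Discard a largest one, and sort the others as $c_{(1)}\le\dots\le c_{(r)}$. Put $b_j=\max(1,c_{(j)})$ and $b_0=1$.

For a positive coroot $\alpha^\vee=\sum e_i\alpha_i^\vee$, we have $0\le e_i\le m_i$ and
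$$\|\langle\mu,\alpha^\vee\rangle\|_p=\min\Bigl(\sum_{i\ge1}e_ic_i,\ \ c_0+\sum_{i\ge1}(m_i-e_i)c_i\Bigr).$$
If this is less than $c_{(j)}$, then $\alpha^\vee$ lies in the span of those $\alpha_i^\vee$, $0\le i\le r$, for which $c_i<c_{(j)}$. There are at most $j-1$ such indices. So at least $u-(j-1)(h-1)/2$ of the factors of $F_p(\mu)$ are $\ge b_j$. It follows that
$$F_p(\mu)^2\ge\prod_{j=1}^r\Bigl(\frac{b_j}{b_{j-1}}\Bigr)^{rh-(j-1)(h-1)}=H(b),\qquad\text{where }\ H(b)=\bigl(\max_jb_j\bigr)^r\prod_{j=1}^rb_j^{\,h-1}.$$

The function $H$ is symmetric and increasing in each variable. Attach to each $b\in\mathbb Z_{\ge1}^r$ the unit cube $\prod_j(b_j-1,b_j]$. This shows that the number of such $b$, sorted or not, with $H(b)\le T^2$ is at most the volume of $\{b\in\mathbb R_{>0}^r:H(b)\le T^2\}$.

To compute the volume, write the largest coordinate as $t$ and the others as $tq_1,\dots,tq_{r-1}$. The condition becomes $t^r\le T^{2/h}\prod q_j^{-(h-1)/h}$. So the volume is
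$$r\cdot\frac{T^{2/h}}r\Bigl(\int_0^1q^{-(h-1)/h}\,dq\Bigr)^{r-1}=h^{r-1}T^{2/h}.$$

There are $r+1\le h$ choices for the discarded index. Each tuple $b$ arises from at most $2^r$ tuples of the remaining $c_i$. Finally, $|W|\le h^r$. Multiplying these bounds proves the lemma. ∎

*Proof of Theorem 4.* Suppose $p>0$. The map $\lambda\mapsto\lambda+\rho$ injects the restricted weights into $P/pP$. Apply Proposition 10 and Lemma 11 with $T=(C_0h)^un$. Since $2u/h=r$,
$$R_n(G)\le(2C_0)^r\,h^{3r}\,n^{2/h}.\tag{8}$$

In characteristic $0$, Weyl's formula gives $\dim L(\lambda)\ge h^{-u}F_{p'}(\lambda+\rho)$ for every prime $p'$. Choose $p'$ so large that the finitely many weights being counted are $p'$-restricted. Then (8) follows in the same way.

The lower bound $2^{-r}n^{2/h}$ follows from (5).

It remains to prove (1). By Theorem 1, we may assume that $\ell=\log n\ge e$.

* If $r\le\sqrt{\ell/\log\ell}$, the logarithm of the factor $(2C_0)^rh^{3r}$ in (8) is $\ll r\log(r+1)\ll\sqrt{\ell\log\ell}$.
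* If $r>\sqrt{\ell/\log\ell}$, Theorem 2 gives
$$\log R_n(G)\ll\sqrt{\frac{\ell}{\log(1+1/\log\ell)}}\ll\sqrt{\ell\log\ell}.$$

In both cases (1) follows. ∎

Finally, we justify the claim in the introduction that (1) is nearly optimal. Take $G=\mathrm{SL}_{r+1}$ in any characteristic, with $r=\lceil A\sqrt\ell\,\rceil$ for a large constant $A$. For large $n$ we have $r+1\le n\le2^u$, so Theorem 2 gives
$$\log\frac{R_n(G)}{n^{2/h}}\ge\Bigl(\frac{c}{\sqrt{\log(1+4A^2)}}-\frac2A\Bigr)\sqrt{\log n}.$$
The coefficient is positive when $A$ is large enough.
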